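\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\rend}{~\hfill$\Diamond$}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}

\title{Tree-Level Quantization for Kapustin--Witten Theories}
\author{Claude}
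\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Elliott, Gwilliam and Williams that the
twists of 4-dimensional $\mathcal N=4$ super Yang--Mills theory admit a one-loop
exact BV quantization on $\RR^4$, in families over the coadjoint quotient stack.
We write down the effective interaction and observe that its Hessian is linear
over the one-form $dz_1$. Every loop term is then the supertrace of a
supercommutator, and vanishes before it is integrated. The quantization is
therefore exact at tree level, and no finiteness theorem or anomaly formula for
Feynman integrals is needed. The family over the vacua is obtained by
translating the field. For the A-type twists, this corrects the original
description of the classical family.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The approach of Kapustin and Witten \cite{KW} to the geometric Langlands
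correspondence rests on a family of topological twists of 4-dimensional
$\mathcal N=4$ super Yang--Mills theory. At the classical level these twists,
along with their holomorphic and partially holomorphic relatives, have a simple
description in the Batalin--Vilkovisky (BV) formalism \cite{CostelloSUSY,ESW}.
They are Chern--Simons theories on $\CC^2$ depending on three parameters
$(t_1,t_2,u)$. Elliott, Gwilliam and Williams \cite{EGW} showed that they can be
quantized in the sense of Costello \cite{CostelloBook}, and built their
$\mathbb E_4$-algebras of observables on that foundation. Our aim is to prove
this quantization theorem without estimating or evaluating a single loop
integral.

Throughout, $G$ is a complex reductive group. We fix a $G$-invariant
nondegenerate symmetric form $\langle-,-\rangle$ on its Lie algebra $\fg$, and
use it to identify $\fg$ with $\fg^*$.

\begin{theorem}[See Corollary \ref{cor:twists}, Theorem \ref{thm:vacua} and
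Corollary \ref{cor:uncurved}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The family over $\CC^3$ of all twists of $\mathcal N=4$ super Yang--Mills
theory on $\RR^4$ has a quantization whose effective interactions depend neither
on $\hbar$ nor on the twist. In particular it is one-loop exact.
\item This quantization extends to an $\hbar$-independent family over
$\CC^3\times[\fg^*/G]$, whose fiber at $x\in\fg^*$ quantizes the expansion of
the action around the constant field determined by $x$.
\item The vacuum family of \cite{EGW} is a classical field theory exactly where
$u=0$ or $x$ is central, and over this locus the interactions in \textup{(1)}
quantize it. Each individual twist belongs to an $\hbar$-independent, uncurved
family of quantum field theories over all of $[\fg^*/G]$, whose classical fibers
agree up to equivalence with those described in \cite{EGW}.
\end{enumerate}
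\end{theorem}

\begin{remark}
Parts (1) and (2) are the two assertions of the main theorem of \cite{EGW}, with
one loop improved to none. One qualification is needed. When $u\ne0$ and $x$ is
not central, the differential proposed in \cite[Section 4.2.3]{EGW} is not a
derivation, so the statement cannot hold there as printed. Nor can it be
repaired by another polynomial family of differentials
(Proposition~\ref{prop:nogo}). The underlying reason is that the constant field
solves the equations of motion only when $ux=0$. Accordingly the family in (2)
is \emph{curved}: its action has a linear term proportional to $ux$. Part (3)
records what holds if one insists on uncurved theories.\rend
\end{remark}

The proof has two steps. First we define the effective interaction by a
fixed-point equation, and check in a few lines that it satisfies the
renormalization group equation and the quantum master equation with their
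$\hbar$-terms deleted. Then we show that the deleted terms are zero. Each is the
supertrace of an operator built from the Lie bracket and the gauge-fixed
kernels. Such an operator supercommutes with multiplication by $dz_1$, and this
forces its supertrace to vanish.

Let us compare this with earlier arguments. The proof in \cite{EGW} uses the
cotangent structure to exclude graphs with two or more loops, Williams's
finiteness theorem \cite{Williams} to define the one-loop graphs, and a theorem
of Li and Li \cite{LiLi} to express the anomaly through wheels. It then shows
that the algebraic factor of each wheel vanishes, and returns to the wheels to
turn on the parameters. More general results have appeared since. Wang
\cite{Wang} proved finiteness at all loop orders for holomorphic theories. Wang
and Williams \cite{WW} treated topological-holomorphic theories, and showed that
there is no anomaly given two topological directions. Li, Liu and Chang
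\cite{LLC} reduced the all-loop anomaly of holomorphically twisted
$\mathcal N=1$ gauge theories to a cubic trace. All of these works analyze
singular loop integrals. We use none of them. Our only analytic inputs are
convolution of Schwartz functions and Taylor's formula.

\begin{remark}
The ingredients of our argument are known. The cancellation is the one that
\cite[Section 3.2.1]{EGW} uses for the algebraic factor of a wheel, and the
gauge is also the one used there, where it is credited to Costello. In
superspace language the cancellation says that a closed loop of Grassmann delta
functions is zero, which is the mechanism of the non-renormalization theorem of
Grisaru, Siegel and Ro\v cek \cite{GSR}. Sonoda and \"Ulker \cite{SU} proved
that theorem for the Wess--Zumino model using a flow equation of Polchinski's
type \cite{Polchinski}. The fixed-point description of a sum over trees is
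standard in homotopy transfer (see \cite{AHHL}), and supertrace formulas for
loops in BF theory appear in \cite{Mnev}. What we add is the observation that
this one cancellation, applied at the outset, makes the rest of the
renormalization argument unnecessary.\rend
\end{remark}

We treat only the quantization theorem. The results of \cite{EGW} on framings
and factorization homology are not reproved here.

\section{Recollections on the BV Formalism}

\subsection{Classical Theories}

Let $\eps$ be a variable of degree $-1$, and let $V$ be the finite-dimensional
Lie superalgebra
\[
V=\Lambda[dz_1,dz_2,d\bar z_1,d\bar z_2,\eps]\otimes\fg .
\]
Our fields are the smooth $V$-valued functions on $\CC^2$, shifted by one, that
is, $\Omega^{\bullet,\bullet}(\CC^2)\otimes\fg[\eps][1]$. We evaluate
functionals on the Lie superalgebra $\cL$ of those functions that are the sum of
a Schwartz function and a \emph{constant}, by which we always mean a constant
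$0$-form with values in $\fg[\eps]$. The BV pairing is
\[
(v,w)=\int_{\CC^2}\partial_\eps\langle v,w\rangle ,
\]
where only the $4$-form component is integrated. It is odd, graded symmetric and
invariant, and it vanishes on a pair of constants.

To fix signs, we take coefficients in an arbitrary finite-dimensional Grassmann
algebra $B$ with augmentation ideal $\fm$. Coefficients are written on the
right, and all operators are right $B$-linear. A \emph{functional} $F$ is an
even formal power series on the fields, taken modulo additive constants. It is
determined by its values on the odd elements $a\in\cL\otimes\fm$. Its gradient
$\nabla F(a)$, an even element of $\cL\otimes B$, and its Hessian
$\nabla^2F(a)$, an odd operator, are defined by
\[
\delta F=(\delta a,\nabla F),\qquad \delta(\nabla F)=\nabla^2F\,\delta a .
\]

\begin{definition}
An \emph{admissible differential} is an operator
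\[
Q=d_t+D,\qquad d_t=\dbar+t_1\,dz_1\,\partial_{z_1}+t_2\,dz_2\,\partial_{z_2},
\]
where $D$ is an odd square-zero derivation of $\fg[\eps]$ for which
\begin{equation}\label{eq:skew}
(Qv,w)=-(-1)^{|v|}(v,Qw).
\end{equation}
The associated classical field theory has action
\[
S(a)=\half(a,Qa)+I(a),\qquad I(a)=\tfrac16(a,[a,a]).
\]
\end{definition}

We have $\nabla I(a)=\half[a,a]$, and every odd $a$ satisfies the
\emph{classical master equation}
\begin{equation}\label{eq:cme}
(Qa,\nabla I)+\half(\nabla I,\nabla I)=0 .
\end{equation}
Indeed, the second term vanishes by the Jacobi identity, and the first because
$(Qa,[a,a])=(a,Q[a,a])=2(a,[Qa,a])=-2(Qa,[a,a])$.

\subsection{Quantum Theories}

We work in the holomorphic gauge. Put
\[
\dbar^*=-4\sum_{j}\partial_{z_j}\frac{\partial}{\partial(d\bar z_j)},
\qquad \triangle=-4\sum_j\partial_{z_j}\partial_{\bar z_j}.
\]
Every term of an admissible $Q$ other than $\dbar$ anticommutes with $\dbar^*$.
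Hence $Q\dbar^*+\dbar^*Q=\triangle$.

By a \emph{parametrix} we mean a cut-off fundamental solution of $\triangle$,
\[
\phi(z)=\frac{\chi(|z|^2)}{4\pi^2|z|^2},
\]
where $\chi$ is smooth on $[0,\infty)$, decreases rapidly with all its
derivatives, and has $\chi(0)=1$. Parametrices are even and integrable, they
form a convex set, and any two differ by a Schwartz function. Write
$\phi_\Lambda(z)=\Lambda^{-1}\phi(z/\sqrt\Lambda)$ for the rescaled parametrix.
For $\chi(r)=e^{-r/4}$ this is the kernel of
$\int_0^\Lambda e^{-s\triangle}\,ds$.

A parametrix determines two operators on $\cL$, the propagator and the
regularized identity:
\[
h\,v=\dbar^*(\phi*v),\qquad k\,v=v-\triangle(\phi*v).
\]
The operator $k$ is convolution with a Schwartz function. From the definitions
and integration by parts,
\begin{equation}\label{eq:hk}
Qh+hQ=1-k,\qquad (hv,w)=(-1)^{|v|}(v,hw),\qquad (kv,w)=(v,kw).
\end{equation}
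If $c$ is a constant, then $hc=0$ and $kc=c$.

Let $T$ be either $k$ or a difference $p$ of two propagators. In both cases $T$
is convolution with a Schwartz function valued in $\End(V)$. Contraction with
its kernel is the second-order operator $\partial_T$ on functionals that sends
$(a,n_1)(a,n_2)$ to $(Tn_1,n_2)$, for $n_1,n_2$ even. In terms of the Hessian,
\[
\partial_TF=\half\Str(\nabla^2F\circ T),\qquad\text{where}\quad
\Str X=\int_{\CC^2}\str_VX(z,z)
\]
for an operator $X$ with smooth kernel $X(z,w)$. The BV Laplacian is
$\partial_k$.

\begin{definition}\label{def:quant}
A \emph{quantization} of $(Q,I)$ assigns to each parametrix $\phi$ a functional
$F[\phi]$ over $\CC[[\hbar]]$, at least cubic modulo $\hbar$ and with smooth
gradient, subject to the following conditions.
\begin{enumerate}
\item \emph{Renormalization group flow.} Along any segment $\phi_s$ of
parametrices, with propagators $h_s=h_0+sp$, the functional $F=F[\phi_s]$
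satisfies
\begin{equation}\label{eq:rg}
\frac{dF}{ds}=-\half(p\nabla F,\nabla F)-\hbar\,\partial_pF .
\end{equation}
\item \emph{Quantum master equation.} Each $F=F[\phi]$ satisfies
\begin{equation}\label{eq:qme}
(Qa,\nabla F)+\half(k\nabla F,\nabla F)+\hbar\,\partial_kF=0 .
\end{equation}
\item \emph{Locality.} As $\Lambda\to0$, each Taylor coefficient of
$F[\phi_\Lambda]$ has an asymptotic expansion in local functionals, and
$F[\phi_\Lambda]\to I$ modulo $\hbar$. If $\phi$ is supported in a ball of
radius $r$, each Taylor coefficient of $F[\phi]$ is supported within distance
$O(r)$ of the small diagonal.
\end{enumerate}
The quantization is \emph{one-loop exact} if $F[\phi]$ has degree at most one in
$\hbar$.
\end{definition}

\begin{remark}
Equation \eqref{eq:rg} is the differential form of the relation
$e^{F[\phi_s]/\hbar}=e^{-s\hbar\partial_p}e^{F[\phi_0]/\hbar}$, which expresses
$F[\phi_s]$ as a sum over connected graphs. The two forms are equivalent because
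\eqref{eq:rg} has a unique solution with given initial value: its coefficient of
order $g$ in $\hbar$ and $n$ in $a$ has a right-hand side involving only
lexicographically earlier pairs $(g,n)$.

Taking heat kernel parametrices, we recover the definition of
\cite{CostelloBook} used in \cite{EGW}. Taking compactly supported ones, we
obtain a theory in the sense of \cite[Definition 7.2.9.1]{CG}, whose value at
any other parametrix is defined by the flow.\rend
\end{remark}

A \emph{family} of theories is defined by allowing the coefficients of $Q$ and
$F[\phi]$ to lie in a commutative $\CC$-algebra. As in \cite{EGW}, a family over
$[\fg^*/G]$ is a $G$-equivariant, $\ZZ/2$-graded family over $\fg^*$.

\section{Quantizing the Twists of 4d $\mathcal N=4$ Super Yang--Mills Theory}

\subsection{The Classical Twists}

The following classification is the only fact about supersymmetry that we need.

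\begin{theorem}[{\cite[Section 10.3]{ESW}}]
Every twist of $\mathcal N=4$ super Yang--Mills theory on $\RR^4$ is
perturbatively equivalent to the classical theory with admissible differential
\[
Q_{t,u}=d_t+u\,\partial_\eps
\]
for some $(t_1,t_2,u)\in\CC^3$.
\end{theorem}

Writing $a=\alpha+\eps\beta$, the interaction is
$I=\half\int\langle\beta,[\alpha,\alpha]\rangle$. The origin of $\CC^3$ is the
holomorphic twist. Twists with $u=0$ are said to be of B-type, and the others of
A-type.

\subsection{Absence of Loop Corrections}

Fix a parametrix $\phi$. Given a field $a$, define an odd element $b$ and an
even element $N$ by
\begin{equation}\label{eq:fixed}
b=a-hN,\qquad N=\half[b,b],
\end{equation}
and set
\begin{equation}\label{eq:eff}
I[\phi](a)=I(b)+\half(hN,N).
\end{equation}
To see that this makes sense, let $J=(\fm,\eps)$, a nilpotent ideal of
$B[\eps]$. The operator $h$ preserves the $J$-adic filtration of $\cL\otimes B$,
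and the bracket adds filtration degrees. So for every odd
$a\in J(\cL\otimes B)$, iteration of \eqref{eq:fixed} reaches the unique solution
in $J(\cL\otimes B)$ after finitely many steps. The two lemmas below hold for
all such $a$. This slight extra generality will be used in
Section~\ref{sec:vacua}.

\begin{theorem}\label{thm:quant}
For every admissible differential $Q$, the functionals $I[\phi]$ form a
quantization of $(Q,I)$.
\end{theorem}

We treat the tree terms and the loop terms of \eqref{eq:rg} and \eqref{eq:qme}
in turn.

\subsubsection{Trees}

\begin{lemma}\label{lem:tree}
We have $\nabla I[\phi]=N$. Moreover,
\[
\frac{d}{ds}I[\phi_s]=-\half(pN,N)\qquad\text{and}\qquad
(Qa,N)+\half(kN,N)=0 .
\]
\end{lemma}

\begin{proof}
Vary both $a$ and $h$, so that $\delta b=\delta a-(\delta h)N-h\,\delta N$.
Since $\nabla I(b)=N$, and $(hN,\delta N)=(h\,\delta N,N)$ by \eqref{eq:hk},
\[
\delta I[\phi]=(\delta b,N)+\half((\delta h)N,N)+(h\,\delta N,N)
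=(\delta a,N)-\half((\delta h)N,N).
\]
This proves the first two claims. For the third, \eqref{eq:skew} and
\eqref{eq:hk} give
\[
(QhN,N)=(hN,QN)=(N,hQN)=(hQN,N).
\]
The two ends add up to $((1-k)N,N)$, so each equals $\half((1-k)N,N)$.
Substituting $a=b+hN$, we find
\[
(Qa,N)+\half(kN,N)=(Qb,N)+\half(N,N).
\]
The right-hand side is zero by the classical master equation \eqref{eq:cme} at
the field $b$.
\end{proof}

\subsubsection{Loops}

\begin{lemma}\label{lem:loop}
Let $T$ be $k$ or a difference of two propagators. The kernel $X(z,w)$ of
$\nabla^2I[\phi]\circ T$ satisfies $\str_VX(z,w)=0$ for all $z$ and $w$. In
particular $\partial_TI[\phi]=0$.
\end{lemma}

\begin{proof}
Varying $a$ in \eqref{eq:fixed} gives $\delta N=[b,\delta a-h\,\delta N]$.
Therefore
\[
\nabla^2I[\phi]=\sum_{n\ge0}(-\ad_b\circ\,h)^n\circ\ad_b ,
\]
a finite sum. The kernel $X(z,w)$ is obtained by applying this operator to the
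Schwartz function $z\mapsto T(z-w)$, so it is smooth.

Let $\theta\in\End(V)$ be left multiplication by $dz_1$, and let
$\iota=\partial/\partial(dz_1)$, so that $\theta\iota+\iota\theta=1$. Each of
$\ad_b$, $h$ and $T$ supercommutes with $\theta$. Hence so does the matrix
$X=X(z,w)\in\End(V)\otimes B$. In terms of supercommutators,
\[
[\theta,\iota X]=[\theta,\iota]X-\iota[\theta,X]=X .
\]
The supertrace of a supercommutator of matrices is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Lemmas \ref{lem:tree} and \ref{lem:loop} together give \eqref{eq:rg} and
\eqref{eq:qme}, and the gradient $N$ is smooth. It remains to check locality.

By \eqref{eq:fixed}, the part $N_m$ of $N$ of degree $m$ in $a$ is a finite sum
of iterated brackets, each containing $m-2$ copies of $h$. By Euler's identity,
the part of $I[\phi]$ of degree $n$ is $\frac1n(a,N_{n-1})$. So the lowest term
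of $I[\phi]$ is $I$, and the term of degree $n$ contains $n-3$ copies of $h$.
If $\phi$ is supported in a ball of radius $r$, this term is supported where all
$n$ points lie within $(n-3)r$ of one another. Finally,
\[
(\phi_\Lambda*v)(z)=\Lambda\int_{\CC^2}\phi(w)\,v(z-\sqrt\Lambda\,w)\,d^4w .
\]
All moments of $\phi$ are finite and the odd ones vanish. Taylor's formula thus
expands the propagator of $\phi_\Lambda$ asymptotically, on Schwartz space, in
positive powers of $\Lambda$ with differential operators as coefficients.
Substituting into the finite sums above gives an expansion of $I[\phi_\Lambda]$
in local functionals, with leading term $I$.
\end{proof}

Neither $I[\phi]$ nor $h$ nor $k$ involves $Q$. The proof therefore applies
unchanged when the coefficients of $Q$ lie in a commutative algebra. Taking that
algebra to be $\CC[t_1,t_2,u]$ gives part (1) of Theorem~\ref{thm:main}.

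\begin{corollary}\label{cor:twists}
The functionals $I[\phi]$ quantize the family $(Q_{t,u},I)$ over $\CC^3$.
\end{corollary}

This quantization respects the $\ZZ$-grading, since $h$ has degree $-1$. It is
also $G$-invariant, since $h$, the bracket and the pairing are $G$-equivariant.

\begin{remark}
In terms of graphs, the kernel on an edge from $z$ to $w$ is divisible by
$dz_1-dw_1$. Around a cycle these one-forms sum to zero, so their product
vanishes. Thus every regularized graph with a loop has zero integrand, and only
the trees summed by \eqref{eq:eff} remain. In particular, for heat kernel
parametrices $I[\phi_\Lambda]$ is the effective interaction of \cite{EGW}.

The lemma concerns the interaction alone. The Hessian of a general observable
need not supercommute with $dz_1$, and the differential on local operators does
receive loop corrections \cite{BK,LLC}.\rend
\end{remark}

\section{Expanding Around a Vacuum}\label{sec:vacua}

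\subsection{The Family over $\CC^3\times[\fg^*/G]$}

In this subsection $Q=Q_{t,u}$. For $x\in\fg$, consider the constant field
$\eps x$, that is, $\alpha=0$ and $\beta=x$. Since $Q(\eps x)=ux$, expanding the
action around it gives
\[
S(a+\eps x)=\half(a,Qa)+I_x(a),
\]
where
\[
I_x(a)=I(a+\eps x)+u(a,x)=I(a)+\half(a,\eps[x,a])+u(a,x).
\]
When $u=0$, this is the action with differential $d_t+\eps\ad_x$ that defines
the theory at the vacuum $x$ in \cite{EGW}.

The interaction $I_x$ has terms of degree less than three, which vanish at
$x=0$. We allow such terms in Definition~\ref{def:quant} for this family. The
flow is still uniquely determined, by ordering coefficients first by their
degree in $x$. All our functionals are polynomial in $x$, so $x$ can be given
any value.

\begin{theorem}\label{thm:vacua}
The functionals
\[
I_x[\phi](a)=I[\phi](a+\eps x)+u(a,x)
\]
form an $\hbar$-independent quantization of $(Q_{t,u},I_x)$ over
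$\CC^3\times[\fg^*/G]$. At $x=0$ it is the quantization of
Corollary~\ref{cor:twists}.
\end{theorem}

\begin{proof}
The field $a+\eps x$ lies in $J(\cL\otimes B)$, so Lemmas \ref{lem:tree} and
\ref{lem:loop} apply to it. Put $N=\nabla I[\phi](a+\eps x)$. The gradient of
$I_x[\phi]$ is $N+ux$, and its Hessian is $\nabla^2I[\phi](a+\eps x)$. So the
loop terms vanish by Lemma~\ref{lem:loop}.

As $x$ is constant and does not involve $\eps$, we have $px=0$, $kx=x$, $Qx=0$
and $(x,x)=0$. Lemma~\ref{lem:tree} now gives
\[
\frac{d}{ds}I_x[\phi_s]=-\half(pN,N)=-\half\big(p(N+ux),N+ux\big)
\]
and
\[
(Qa,N+ux)+\half\big(k(N+ux),N+ux\big)=\big(Q(a+\eps x),N\big)+\half(kN,N)=0 .
\]
These are \eqref{eq:rg} and \eqref{eq:qme}.

The Hessian computed in Lemma~\ref{lem:loop} supercommutes with $\eps$, and
$\eps^2=0$. So the Taylor expansion in $x$ stops at first order:
\[
I_x[\phi](a)=I[\phi](a)+\big(\eps x,\nabla I[\phi](a)\big)+u(a,x).
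\]
This is polynomial in all the parameters and invariant under the simultaneous
action of $G$ on $a$ and $x$. Its locality, with classical limit $I_x$, follows
from the description of $\nabla I[\phi]$ in the proof of
Theorem~\ref{thm:quant}.
\end{proof}

This proves part (2) of Theorem~\ref{thm:main}.

\subsection{Uncurved Families and the A-Type Twists}

In \cite[Section 4.2.3]{EGW} the interaction is kept equal to $I$, and the
dependence on $x$ is placed in the differential
\begin{equation}\label{eq:egw}
d_t+\eps\ad_x+u\,\partial_\eps\,\pi_x .
\end{equation}
Here $\pi_x$ is a projection of $\fg$ onto the centralizer $\fg_x$. It is the
orthogonal one when $x$ is semisimple, and the choice will not matter below. Let
$Z\subset\CC^3\times\fg^*$ be the locus $u\ad_x=0$, where $u=0$ or $x$ is
central.

\begin{prop}\label{prop:nogo}
\leavevmode
\begin{enumerate}
\item Off $Z$, the operator \eqref{eq:egw} is not a derivation, and so does not
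define a classical field theory.
\item Suppose $\fg$ is not abelian, and fix $t$. There is no family of odd
square-zero differential operators, polynomial in $(u,x)$, that equals
$d_t+u\partial_\eps$ at $x=0$ and $d_t+\eps\ad_x$ at $u=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $u\ne0$ and \eqref{eq:egw} is a derivation. Then so is
$\partial_\eps\pi_x$. Applying it to $[y,\eps w]$ with $y,w\in\fg$ gives
$\pi_x[y,w]=[y,\pi_xw]$, so $\fg_x$ is an ideal, and it contains $x$. If
$[\mathfrak s,x]\ne0$ for a simple factor $\mathfrak s$ of $\fg$, this ideal
meets $\mathfrak s$ nontrivially and hence contains it. That contradicts
$[\mathfrak s,x]\ne0$. So $x$ is central, which proves (1).

Given a family as in (2), let $uA_x$ be its term bilinear in $u$ and $x$. The
bilinear term of its square gives $\ad_x+d_tA_x+A_xd_t=0$. Apply this to a
constant $y\in\fg$. We have $d_ty=0$, and $d_tA_xy$ has no $0$-form component.
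Hence $[x,y]=0$ for all $x$ and $y$, contrary to hypothesis.
\end{proof}

We can now deduce part (3) of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:uncurved}
Over $[Z/G]$, the functionals $I[\phi]$ quantize the family with differential
\eqref{eq:egw} and interaction $I$. Furthermore, for each fixed $(t,u)$, the
quantization of Corollary~\ref{cor:twists} extends to a family over $[\fg^*/G]$
with effective interactions $I[\phi]$, whose classical fibers agree up to
equivalence with those described in \cite{EGW}.
\end{corollary}

\begin{proof}
On $Z$, the operator \eqref{eq:egw} equals $d_t+D$ with
$D=\eps\ad_x+u\partial_\eps$. This $D$ is an odd derivation satisfying
\eqref{eq:skew}, it depends polynomially and equivariantly on the parameters,
and $D^2=u\ad_x=0$. So Theorem~\ref{thm:quant} applies over the coordinate ring
of $Z$, and the result is equivariant because $I[\phi]$ is $G$-invariant. This
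proves the first claim, and also the second when $u=0$.

When $u\ne0$, pull the $G$-equivariant theory $(Q_{t,u},I[\phi])$ back along
$[\fg^*/G]\to BG$. Its BV complex is contractible, with homotopy $\eps/u$. The
A-type fibers are described in \cite[Sections 4.2.3 and 7.3]{EGW} as having
acyclic BV complex at every $x$. They are therefore equivalent, as perturbative
classical theories, to the fibers of this constant family.
\end{proof}

\end{document}
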